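\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\udiv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of Propagation of Chaos\\ for the 2D Log Gas on the Whole Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cai, Feng, Gong and Wang on entropic propagation of chaos, at rate $1/N$, for the 2D Log gas on the whole space. The logarithmic gradient and Hessian of the limit density are bounded together, for all times, by evaluating one auxiliary function at its maximum. One elementary entropy inequality then replaces both the Jabin--Wang large deviation theorem and the partition function estimates for the modulated energy. The resulting bound grows only polynomially in time.
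\end{abstract}

\tableofcontents

\section{Introduction}

Fix an inverse temperature $\beta>0$ and put $\nu=1/\beta$. The 2D Log gas is the system of $N\ge2$ particles in $\R^2$
\begin{equation}\label{sde}
\ud X^i_t=\frac1N\sum_{j\ne i}K(X^i_t-X^j_t)\ud t+\sqrt{2\nu}\ud W^i_t,\qquad i=1,\dots,N,
\end{equation}
driven by independent Brownian motions and by the repulsive Coulomb force
\[
K(x)=-\nabla g(x)=\frac{x}{2\pi|x|^2},\qquad g(x)=-\frac1{2\pi}\log|x|,\qquad \udiv K=\delta_0 .
\]
Its mean-field limit is the one-component Poisson--Nernst--Planck equation
\begin{equation}\label{pnp}
\partial_t\bar\rho+\udiv(\bar\rho\,K*\bar\rho)=\nu\Delta\bar\rho .
\end{equation}
The main theorem of Cai--Feng--Gong--Wang \cite[Theorem 1.1]{CFGW} quantifies the convergence of \eqref{sde} to \eqref{pnp} in relative entropy. The purpose of this article is to prove it by simpler means.

\subsection{Modulated Free Energy}

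For $X=(x_1,\dots,x_N)\in\R^{2N}$ let
\[
G_N(X)=\exp\Big(-\frac{\beta}{2N}\sum_{i\ne j}g(x_i-x_j)\Big),\qquad
b=\nu\nabla\log G_N=\Big(\frac1N\sum_{j\ne i}K(x_i-x_j)\Big)_{1\le i\le N}.
\]
The joint law $\rho_N$ of the particles obeys the Liouville equation
\begin{equation}\label{liouville}
\partial_t\rho_N+\udiv(\rho_N b)=\nu\Delta\rho_N .
\end{equation}
We write $\E$ for integration against $\rho_N$, and set $\bar\rho_N=\bar\rho^{\otimes N}$ and $\mu_N=\frac1N\sum_i\delta_{x_i}$. For a symmetric kernel $\varphi$, put $\bar\varphi(x)=\int\varphi(x,y)\bar\rho(y)\ud y$ and
\begin{equation}\label{DN}
D_N(\varphi)=\iint_{x\ne y}\varphi\ud(\mu_N-\bar\rho)^{\otimes2}
=\frac1{N^2}\sum_{i\ne j}\varphi(x_i,x_j)-\frac2N\sum_i\bar\varphi(x_i)+\int\bar\varphi\,\bar\rho .
\end{equation}
An even function such as $g$ is identified with the kernel $g(x-y)$, and singular kernels are set to zero on the diagonal. The normalized relative entropy and the modulated free energy of Bresch--Jabin--Wang \cite{BJW19,BJW23} are
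\begin{equation}\label{EN}
\HN=\frac1N\int\rho_N\log\frac{\rho_N}{\bar\rho_N},\qquad E_N=\HN+\frac\beta2\,\E D_N(g),
\end{equation}
with $E_N=+\infty$ if $\HN=+\infty$. Expanding $D_N(g)$ gives
\begin{equation}\label{Psi}
NE_N=\int\rho_N\log\frac{\rho_N}{G_N}-\E\Psi,\qquad
\Psi(t,X)=\sum_i(\log\bar\rho+\beta g*\bar\rho)(x_i)-\frac{\beta N}2\int\bar\rho\;g*\bar\rho .
\end{equation}

\subsection{Main Results}

We use the same class of solutions as \cite{CFGW}.

\begin{definition}[Entropy Solution]
A family of probability densities $\rho_N\in L^\infty([0,T];L^1(\R^{2N}))$ is an entropy solution if it solves \eqref{liouville} in distributions with initial datum $\rho_N^0$ and, for a.e.\ $t\le T$,
\begin{equation}\label{entsol}
\int\rho_N(t)\log\frac{\rho_N(t)}{G_N}+\nu\int_0^t\!\!\int\rho_N|\xi|^2\le\int\rho^0_N\log\frac{\rho^0_N}{G_N},
\qquad \xi=\nabla\log\frac{\rho_N}{G_N}.
\end{equation}
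\end{definition}

As usual, the distributional formulation includes $\rho_Nb\in L^1_{\rm loc}$. The field $\xi$ is defined by
\begin{equation}\label{xi}
\nu\rho_N\xi=\nu\nabla\rho_N-\rho_Nb ,
\end{equation}
and the dissipation is $+\infty$ if there is no such field. We take the representatives of $\rho_N$ and $\bar\rho$ that are weakly continuous in time.

\begin{theorem}[Entropic Propagation of Chaos]\label{main}
Let $\rho_N$ be an entropy solution of \eqref{liouville}, and let the probability densities $\bar\rho\in L^\infty([0,T];L^1\cap L^\infty(\R^2))$ solve \eqref{pnp}. Suppose that $\bar\rho_0\in W^{2,1}\cap W^{2,\infty}(\R^2)$ and
\begin{equation}\label{hyp}
|\nabla\log\bar\rho_0|\lesssim1+|x|,\qquad|\nabla^2\log\bar\rho_0|\lesssim1+|x|^2,\qquad\bar\rho_0\le C_0e^{-|x|^2/C_0}.
\end{equation}
Then there is $C=C(\beta,\bar\rho_0,C_0)$ such that, for all $t\in[0,T]$,
\begin{equation}\label{poly}
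\HN(t)\le2(1+t)^C\Big(E_N(0)+\frac CN\Big).
\end{equation}
In particular, after enlarging $C$, for every $\varepsilon\in(0,1]$,
\begin{equation}\label{stretched}
\HN(t)\le Ce^{\frac C\varepsilon t^\varepsilon}\Big(E_N(0)_++\frac1N\Big).
\end{equation}
\end{theorem}

\begin{remark}
Estimate \eqref{stretched} is \cite[Theorem 1.1]{CFGW}, except that it is printed there without the positive part. Some such correction is necessary. If $\rho_N^0=\bar\rho_0^{\otimes N}$, then $E_N(0)=-\frac{\beta}{2N}\int\bar\rho_0\,g*\bar\rho_0$, so $E_N(0)+\frac1N<0$ when $\bar\rho_0$ is a narrow Gaussian. The polynomial growth in \eqref{poly} was predicted in \cite[Remark 1.2]{CFGW}.
\end{remark}

\begin{remark}\label{weights}
The two formulas given for $E_N$ in \cite{CFGW} carry different weights, $1/\beta$ and $\beta/2$, in front of $\E D_N(g)$. Both readings are covered: up to the constants, Theorem \ref{main} holds with any fixed weight $a>0$ in $E_N(0)$. We check this at the end of Section \ref{control}.
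\end{remark}

\subsection{Related Literature}

Liu--Yang \cite{LY} proved propagation of chaos for \eqref{sde} without a rate. The quantitative theory rests on the \emph{relative entropy method} of Jabin--Wang \cite{JW} and the \emph{modulated energy} of Serfaty \cite{Ser}, which Bresch--Jabin--Wang \cite{BJW19,BJW23} combined on the torus. Our Lemma \ref{evolution} is their computation, justified on $\R^2$. Two further estimates are needed to close the argument.

The first is a bound on the \emph{logarithmic derivatives} of $\bar\rho$. Following Feng--Wang \cite{FW23}, the paper \cite{CFGW} uses the decay estimates of Carlen--Loss and Kato, Gaussian upper and lower bounds, and an extension of Grigor'yan's maximum principle, which it applies to four auxiliary functions. Feng--Wang \cite{FW24} sharpened that scheme for the vortex model and obtained polynomial growth in time there. We use one auxiliary function and none of these tools. Its form goes back to the heat equation estimates of Hamilton \cite{Ham}; see also Han--Zhang \cite{HZ}. Self-similar variables were used for unconfined mean-field limits by Rosenzweig--Serfaty \cite{RS}, and adding a constant under the logarithm is a standard device, found for example in \cite{GT}.

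The second is a bound on \emph{quadratic statistics} $D_N(\varphi)$ by the entropy. For the commutator term, \cite{CFGW} invokes the large deviation theorem \cite[Theorem 4]{JW}. The final Gr\"onwall step also requires $\HN\lesssim E_N+C/N$. This is not proved in \cite{CFGW}, and the pointwise lower bound of \cite{Ser} gives it only with $\log N/N$ in place of $1/N$. It follows from later partition function bounds, due to Delgadino--Gvalani \cite{DG} (Nelson's argument and a moment expansion), Wang--Zhao \cite{WZb} (a Mayer--Penrose expansion) and Delgadino--Gvalani--Rosenzweig \cite{DGR} (exponential inequalities for $U$-statistics). From these works and Grotto--Romito \cite{GR} we borrow the splitting of $g$ into a regular part and a small singular part.

Proposition \ref{quadratic} below handles both the commutator and the singular part of $g$. The idea of combining the chain rule for entropy with Pinsker's inequality is Marton's \cite{Mar}. The closest precedent is the work of S.~Wang \cite{Wan}, who approximates $\mu_N$ by conditional laws to prove coercivity of the modulated free energy for regular interactions. See also Wang--Zhao \cite{WZa}, and the martingale proof of the Jabin--Wang estimate for bounded kernels by Lim--Lu--Nolen \cite{LLN}. Our observation is that conditioning needs only a \emph{one-sided} pointwise bound and an $L^2$ bound on the kernel. This allows both growth at infinity and a repulsive singularity. No result of the papers above is used in the proofs.

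\subsection{Structure of the Article}

Section \ref{apriori} collects basic bounds on $\bar\rho$. Section \ref{logsec} proves the logarithmic growth estimates. Section \ref{proofsec} treats the particle system and proves Theorem \ref{main}. The hypotheses of that theorem are in force throughout. Unless other dependence is indicated, $C$ depends only on $\beta,\bar\rho_0,C_0$.

\section{\textit{A Priori} Regularity Estimates}\label{apriori}

\subsection{Parabolic Smoothing}

Let $\|\cdot\|_k$ be the norm of $W^{k,1}\cap W^{k,\infty}(\R^2)$, and let $P_t=e^{\nu t\Delta}$. Since $K\in L^1+L^\infty$, Leibniz's rule gives
\begin{equation}\label{product}
\|K*u\|_{W^{k,\infty}}\le C_k\|u\|_k,\qquad\|u\,K*u\|_k\le C_k\|u\|_{k-1}\|u\|_k\quad(k\ge1).
\end{equation}

\begin{lemma}[Smoothing]\label{smoothing}
Let $\rho$ solve \eqref{pnp} on $[0,T]$ with $\|\rho_t\|_0\le B$. For every $k$, the map $t\mapsto\rho_t$ is $C^1$ on $(0,T]$ in the norm $\|\cdot\|_k$, and $\|\rho_t\|_k\le C(k,\beta,B,t_1)$ for $t\ge t_1>0$. If $\|\rho_0\|_2<\infty$, then also
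\begin{equation}\label{shorttime}
\|\rho_t-P_t\rho_0\|_2\le C(\beta,B,\|\rho_0\|_2)\sqrt t\qquad(t\le1).
\end{equation}
\end{lemma}

\begin{proof}
Bounded solutions of the heat equation are unique, so Duhamel's formula holds:
\[
\rho_t=P_t\rho_0-\int_0^t\udiv P_{t-r}(\rho_r\,K*\rho_r)\ud r .
\]
Suppose that $\|\rho_t\|_{k-1}\le B'$ for $t\le1$. By \eqref{product},
\[
\|\rho_t\|_k\le\|P_t\rho_0\|_k+C_kB'\int_0^t(t-r)^{-1/2}\|\rho_r\|_k\ud r .
\]
The first term is at most $\|\rho_0\|_k$, and also at most $C_kB't^{-1/2}$. Inserting the inequality into itself once removes the singular kernel. Gr\"onwall's lemma then gives
\[
\|\rho_t\|_k\le C(k,\beta,B')\min\big(\|\rho_0\|_k,\,t^{-1/2}\big)\qquad(t\le1).
\]
(To avoid assuming that $\|\rho_t\|_k$ is finite, run this estimate with one derivative replaced by a difference quotient.) Induction on $k$, shifting the initial time at each step, gives the bounds for $t\ge t_1$. The equation then gives the time regularity. If $\|\rho_0\|_2<\infty$, the cases $k=1,2$ bound $\|\rho_t\|_2$ for $t\le1$, and Duhamel's formula yields \eqref{shorttime}.
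\end{proof}

In particular, $\bar\rho$ and its spatial derivatives tend to zero as $|x|\to\infty$, locally uniformly in $t>0$. Also $\bar\rho_t\to\bar\rho_0$ and $\nabla\bar\rho_t\to\nabla\bar\rho_0$ uniformly as $t\to0$.

\subsection{Long Time Asymptotic Decay}

Define the self-similar profile $f$ by
\[
f(s,x)=(1+t)\,\bar\rho\big(t,\sqrt{1+t}\,x\big),\qquad s=\log(1+t)\in[0,s_T],\qquad s_T=\log(1+T).
\]
It is a probability density in $x$. Because $\udiv K=\delta_0$, equation \eqref{pnp} becomes
\begin{equation}\label{feq}
\partial_sf-\nu\Delta f+U\cdot\nabla f=f(1-f),\qquad U=K*f-\frac x2 .
\end{equation}
The only maximum principle we need is the following fact from calculus.

\begin{quote}
(MP) Let $Q\in C^{1,2}((0,s_T]\times\R^2)$. Suppose that $\limsup_{s\to0}\sup_xQ\le0$, and that $\limsup_{|x|\to\infty}Q\le0$ locally uniformly in $s>0$. Then either $Q\le0$, or $Q$ attains a positive maximum. At that point $(\partial_s-\nu\Delta+Z\cdot\nabla)Q\ge0$ for every vector field $Z$, bounded or not.
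\end{quote}

\begin{lemma}[Uniform Bounds]\label{uniform}
Let $M=\max(1,\|\bar\rho_0\|_{L^\infty})$. For all $s\in[0,s_T]$,
\[
f\le M,\qquad\|K*f\|_{W^{2,\infty}}\le C,\qquad\int|x|^2f\le C .
\]
\end{lemma}

\begin{proof}
At a positive maximum of $f-M$, the right side of \eqref{feq} would be negative. Hence $f\le M$ by (MP), that is, $\bar\rho_t\le M/(1+t)$.

By \eqref{product}, the second bound follows from $\|f\|_2\le C$. For $t\le1$ this is a consequence of \eqref{shorttime}. For $t\ge1$, the function $\rho(r,x)=t\bar\rho(t(r+\frac12),\sqrt t\,x)$ solves \eqref{pnp} for $0\le r\le\frac12$, has mass one and is at most $2M$. Lemma \ref{smoothing} gives $\|\rho(\frac12)\|_2\le C$. Finally, $f(s,x)=\lambda^2\rho(\frac12,\lambda x)$ with $\lambda^2=(1+t)/t\in[1,2]$.

For the third bound, fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The functions $\theta_R(x)=|x|^2\chi(|x|/R)$ increase to $|x|^2$ and have uniformly bounded Hessians. Since $K$ is odd,
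\[
\frac{\mathrm d}{\mathrm dt}\int\theta_R\bar\rho=\nu\int\bar\rho\,\Delta\theta_R+\frac12\iint\big(\nabla\theta_R(x)-\nabla\theta_R(y)\big)\cdot K(x-y)\,\bar\rho(x)\bar\rho(y)\le C .
\]
Letting $R\to\infty$ gives $\int|x|^2\bar\rho_t\le C(1+t)$.
\end{proof}

\section{Logarithmic Growth Estimates}\label{logsec}

We compare the derivatives of $\log f$ with $\log f$ itself, rather than with $|x|^2$. Their exponential integrability against $f$ then follows from the second moment, and no Gaussian bound has to be propagated.

\begin{theorem}[Logarithmic Gradient and Hessian Estimate]\label{logthm}
The profile $f$ is positive. With $\Lambda=e(M+1)$, the function $V=\log(\Lambda/f)\ge1$ satisfies, for $0<s\le s_T$,
\begin{equation}\label{logest}
|\nabla V|^2+|\nabla^2V|\le CV,\qquad\int e^{V/3}f\le C,\qquad V\le C(1+|x|^2).
\end{equation}
\end{theorem}

\begin{remark}
In the original variables, \eqref{logest} contains the bound expected in \cite[Remark 3.2]{CFGW}:
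\[
|\nabla\log\bar\rho|^2+|\nabla^2\log\bar\rho|\le\frac C{1+t}\Big(1+\frac{|x|^2}{1+t}\Big).
\]
\end{remark}

\subsection{Logarithmic Gradient and Hessian Estimate}

\begin{proof}[Proof of Theorem \ref{logthm}]
Fix $\delta\in(0,1]$, and put $\sigma=f+\delta$ and $v=\log(\Lambda/\sigma)\ge1$. The constants below do not depend on $\delta$. By \eqref{feq},
\[
\partial_sv-\nu\Delta v+U\cdot\nabla v+\nu|\nabla v|^2=q,\qquad
q=\frac{f(f-1)}{\sigma}=\sigma-1-2\delta+\frac{\delta(1+\delta)}\sigma .
\]
Regard $q$ as a function of $v$ through $\sigma=\Lambda e^{-v}$. Since $\delta\le\sigma\le M+1$, we have $|q|+|q'|+|q''|\le C$. Lemma \ref{uniform} gives $|\nabla U|+|\nabla^2U|\le C$. Denote partial derivatives by subscripts, and use the Frobenius norm on matrices. For fixed $i,j$, a fixed sign and a large constant $A$, we apply (MP) to
\[
Q=\pm v_{ij}+2|\nabla v|^2-Av .
\]

\emph{Step 1: the differential inequality.} Let $\Lop=\partial_s-\nu\Delta+(U+2\nu\nabla v)\cdot\nabla$. The equation for $v$ and its first two derivatives read
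\begin{align*}
\Lop v&=\nu|\nabla v|^2+q,\\
\Lop v_i&=q'v_i-\partial_iU\cdot\nabla v,\\
\Lop v_{ij}&=-2\nu\nabla v_i\cdot\nabla v_j+q'v_{ij}+q''v_iv_j-\partial_iU\cdot\nabla v_j-\partial_jU\cdot\nabla v_i-\partial_{ij}U\cdot\nabla v .
\end{align*}
Since $\Lop|\nabla v|^2=2\sum_kv_k\Lop v_k-2\nu|\nabla^2v|^2$, it follows that
\[
\Lop|\nabla v|^2\le-2\nu|\nabla^2v|^2+C|\nabla v|^2,\qquad
|\Lop v_{ij}|\le2\nu|\nabla^2v|^2+C\big(|\nabla^2v|+|\nabla v|^2+1\big).
\]
Moreover $Q\le|\nabla^2v|+2|\nabla v|^2$. Therefore, once $A$ is large,
\begin{equation}\label{LQ}
\Lop Q+Q\le-2\nu|\nabla^2v|^2+C|\nabla^2v|+(C-A\nu)|\nabla v|^2+C(1+A)\le C'(1+A).
\end{equation}

\emph{Step 2: the hypotheses of (MP).} Since $\sigma\ge\delta$, both $\nabla v$ and $\nabla^2v$ vanish at spatial infinity, locally uniformly in $s>0$. So $\limsup Q\le0$ there.

For $s\to0$, let $\omega(r)=r\log(\Lambda/r)$, which is increasing on $(0,M+1]$. The Gaussian bound in \eqref{hyp} gives $1+|x|^2\le C\log(\Lambda/\bar\rho_0)$. The other two bounds in \eqref{hyp} then give
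\[
|\nabla^2\bar\rho_0|+|\nabla\bar\rho_0|^2/\bar\rho_0\le C\omega(\bar\rho_0).
\]
By \eqref{shorttime}, $|\nabla^2\bar\rho_t|\le CP_t\,\omega(\bar\rho_0)+C\sqrt t$. The functions $\bar\rho_0$, $\nabla\bar\rho_0$ and $\omega(\bar\rho_0)$ are continuous and vanish at infinity. Hence $f\to\bar\rho_0$, $\nabla f\to\nabla\bar\rho_0$ and $|\nabla^2f|\le C\omega(\bar\rho_0)+o(1)$ as $s\to0$, uniformly in $x$. With $\delta$ fixed, we obtain
\[
|\nabla^2v|+2|\nabla v|^2\le\frac{|\nabla^2f|}\sigma+\frac{3|\nabla f|^2}{\sigma^2}
\le C\,\frac{\omega(\bar\rho_0+\delta)}{\bar\rho_0+\delta}+o(1)=Cv+o(1).
\]
Thus $\limsup_{s\to0}\sup_xQ\le0$ if $A\ge C$. Fix $A$, independent of $\delta$, so that this and \eqref{LQ} hold.

\emph{Step 3: conclusion.} At a positive maximum of $Q$ we have $\Lop Q\ge0$. So (MP) and \eqref{LQ} give $Q\le C$ everywhere. As $i$, $j$ and the sign are arbitrary and $v\ge1$,
\[
|\nabla v|^2+|\nabla^2v|\le Cv .
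\]
In particular $\sqrt v$ is Lipschitz in $x$, uniformly in $\delta$. Since $f(s,\cdot)$ is positive somewhere, $v(s,\cdot)$ stays locally bounded as $\delta\to0$. Hence $f>0$, and the first bound in \eqref{logest} follows in the limit.

The second bound comes from H\"older's inequality and Lemma \ref{uniform}:
\[
\int e^{V/3}f=\Lambda^{1/3}\int f^{2/3}\le\Lambda^{1/3}\Big(\int(1+|x|^2)f\Big)^{2/3}\Big(\int\frac{\mathrm dx}{(1+|x|^2)^2}\Big)^{1/3}\le C .
\]
It implies $\int(V+|x|^2)f\le C$, so for each $s$ there is a point $x_0$ with $V(s,x_0)+|x_0|^2\le C$. The third bound follows because $|\nabla\sqrt V|\le C$.
\end{proof}

\subsection{The Commutator Kernel}

The evolution of $E_N$ involves the field and the symmetric kernel
\[
w=\nabla\log\bar\rho-\beta K*\bar\rho,\qquad\varphi_t(x,y)=\big(w(t,x)-w(t,y)\big)\cdot K(x-y).
\]

\begin{corollary}\label{kernel}
For $0<t\le T$, the function $L_t(y)=V(s,y/\sqrt{1+t})$ satisfies
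\[
|\varphi_t(x,y)|\le\frac{C}{1+t}\,L_t(y),\qquad\int e^{L_t/3}\bar\rho_t\le C .
\]
\end{corollary}

\begin{proof}
The second bound is \eqref{logest} after a change of variables. For the first, note that $w(t,x)=(1+t)^{-1/2}W(s,x/\sqrt{1+t})$ with $W=-\nabla V-\beta K*f$. So it suffices to prove
\[
|W(x)-W(y)|\le CV(y)\,|x-y| .
\]
Theorem \ref{logthm} and Lemma \ref{uniform} give $|W|\le C\sqrt V$, $|\nabla W|\le CV$ and $\sqrt{V(z)}\le\sqrt{V(y)}+C|z-y|$. If $|x-y|\le1$, then $|\nabla W|\le CV(y)$ on the segment from $y$ to $x$. If $|x-y|>1$, then $|W(x)|+|W(y)|\le C(\sqrt{V(y)}+|x-y|)\le CV(y)|x-y|$.
\end{proof}

\section{Proof of Main Result}\label{proofsec}

We may assume that $\HN(0)<\infty$. Young's inequality $rS\le r\log r-r+e^S$, taken at $r=p/\rho$, shows that for probability densities $p,\rho$ and a function $S$,
\begin{equation}\label{young}
\int Sp\le\int p\log\frac p\rho+\int(e^S-1)\rho .
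\end{equation}

\subsection{Time Evolution of Modulated Free Energy}

\begin{lemma}[Time Evolution]\label{evolution}
The quantities $\HN$ and $\E|g(x_i-x_j)|$, $i\ne j$, are essentially bounded on $[0,T]$. For a.e.\ $t$,
\[
E_N(t)\le E_N(0)+\frac12\int_0^t\E D_N(\varphi_r)\ud r ,
\]
where $\E$ and $D_N$ under the integral are formed with $\rho_N(r)$ and $\bar\rho_r$.
\end{lemma}

\begin{proof}
\emph{Step 1: integrability.} Apply \eqref{young} to $\rho_N^0$ and $\bar\rho_0^{\otimes N}$, with $S=|x_i|^2/(2C_0)$ and with $S=|g(x_i-x_j)|$. This shows that $\rho_N^0$ has finite second moment and finite energy. Since $|\log\bar\rho_0|\le C(1+|x|^2)$, the right side of \eqref{entsol} is finite.

Next test \eqref{liouville} with $\theta_R(X)=|X|^2\chi(|X|/R)$. Its Laplacian is bounded uniformly in $R$, its gradient is a uniformly bounded multiple of $X$, and $b\cdot X=(N-1)/(4\pi)$. Hence $\E|X|^2$ is bounded on $[0,T]$. This bounds the negative parts of $\rho_N\log\rho_N$ and of $\rho_N\,g(x_i-x_j)$ in $L^1$. Then \eqref{entsol} bounds their positive parts and shows that $\int_0^T\E|\xi|^2<\infty$. Finally, $\HN$ is essentially bounded because $|\log\bar\rho|\le C_T(1+|x|^2)$ by Theorem \ref{logthm}.

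\emph{Step 2: an identity for $\Psi$.} Equation \eqref{pnp} reads $\partial_t\bar\rho=\nu\udiv(\bar\rho w)$. Therefore
\[
\partial_t\log\bar\rho=\nu(\udiv w+|w|^2)+w\cdot K*\bar\rho,\qquad
\beta\,\partial_t(g*\bar\rho)(x)=-\int K(x-y)\cdot w(y)\,\bar\rho(y)\ud y .
\]
The integration by parts in the second formula is valid because $\bar\rho w=\nabla\bar\rho-\beta\bar\rho\,K*\bar\rho$ is bounded in $L^1\cap L^\infty$ and $\bar\rho$ has a second moment. Adding the two formulas, and symmetrizing the second, gives
\[
\partial_t(\log\bar\rho+\beta g*\bar\rho)=\nu(\udiv w+|w|^2)+\bar\varphi_t,\qquad
\frac{\mathrm d}{\mathrm dt}\,\frac\beta2\int\bar\rho\;g*\bar\rho=\frac12\int\bar\varphi_t\,\bar\rho .
\]
Also $\nabla_{x_i}\Psi=w(x_i)$, so $b\cdot\nabla\Psi=\frac1{2N}\sum_{i\ne j}\varphi_t(x_i,x_j)$. Comparing with \eqref{DN}, we find
\begin{equation}\label{identity}
\nu\Delta\Psi+\nu|\nabla\Psi|^2+b\cdot\nabla\Psi-\partial_t\Psi=\frac N2D_N(\varphi_t).
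\end{equation}

\emph{Step 3: testing with $\Psi$.} The function $\Psi$ is continuous up to $t=0$. By Section \ref{logsec} and Step 2,
\[
|\Psi|+|\partial_t\Psi|+|\nabla\Psi|^2+|\Delta\Psi|+|b\cdot\nabla\Psi|\le C_{N,T}(1+|X|^2).
\]
Test $\partial_t\rho_N=\nu\udiv(\rho_N\xi)$ with $\chi(|X|/R)\Psi$, and test \eqref{xi} with $\chi(|X|/R)\nabla\Psi$. By Step 1 and dominated convergence we may let $R\to\infty$. This gives
\[
\big[\E\Psi\big]_0^t=\int_0^t\E\big(\partial_t\Psi-\nu\,\xi\cdot\nabla\Psi\big),\qquad
-\nu\int_0^t\E(\xi\cdot\nabla\Psi)=\int_0^t\E\big(\nu\Delta\Psi+b\cdot\nabla\Psi\big).
\]
Subtract the first identity from \eqref{entsol} and recall \eqref{Psi}. Since $-|\xi|^2\le|\nabla\Psi|^2-2\xi\cdot\nabla\Psi$,
\[
N\big[E_N\big]_0^t\le\int_0^t\E\big(-\nu|\xi|^2+\nu\,\xi\cdot\nabla\Psi-\partial_t\Psi\big)
\le\int_0^t\E\big(\nu|\nabla\Psi|^2-\nu\,\xi\cdot\nabla\Psi-\partial_t\Psi\big).
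\]
The second identity and \eqref{identity} finish the proof.
\end{proof}

\subsection{An Entropy Inequality for Quadratic Statistics}

The next statement is static. It holds for any probability densities $\bar\rho$ on $\R^2$ and $\rho_N$ on $\R^{2N}$.

\begin{proposition}\label{quadratic}
Let $\varphi$ be a symmetric kernel with $\E|\varphi(x_i,x_j)|<\infty$ for $i\ne j$. Suppose that for some function $m\ge0$,
\begin{equation}\label{cond}
\varphi(x,y)\le m(y)\quad\text{for all }x,y,\qquad\sup_x\int\varphi(x,y)^2e^{m(y)}\bar\rho(y)\ud y\le1 .
\end{equation}
Then
\[
\E D_N(\varphi)\le13\Big(\HN+\frac1N\Big).
\]
\end{proposition}

\begin{proof}
Let $p_k$ be the conditional density of $x_k$ given $x_1,\dots,x_{k-1}$ under $\rho_N$, and let $h_k=\int p_k\log(p_k/\bar\rho)$. We use the chain rule for entropy and Pinsker's inequality:
\[
\sum_{k=1}^N\E h_k=N\HN,\qquad\|p_k-\bar\rho\|_{L^1}^2\le2h_k .
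\]
Let $\|\cdot\|$ be the norm of the Hilbert space $L^2(e^m\bar\rho)$, and put $\Phi(x)=\varphi(x,\cdot)$. By \eqref{cond}, $|\bar\varphi(x)|\le\|\Phi(x)\|\le1$. The random function
\[
S_k=\frac1N\sum_{j<k}\big(\Phi(x_j)-\bar\varphi\big)
\]
depends only on $x_1,\dots,x_{k-1}$ and satisfies $S_k\le m+1$. Rearranging \eqref{DN},
\begin{equation}\label{ordered}
D_N(\varphi)=\frac2N\sum_k\Big(S_k(x_k)-\int S_k\bar\rho\Big)-\frac2{N^2}\sum_k\bar\varphi(x_k)+\frac1N\int\bar\varphi\,\bar\rho .
\end{equation}
The last two terms add up to at most $3/N$. In the $k$-th summand, condition on $x_1,\dots,x_{k-1}$. By \eqref{young} and the inequality $e^z-1-z\le\frac12z^2e^{z_+}$,
\begin{equation}\label{onestep}
\int S_k(p_k-\bar\rho)\le h_k+\int\big(e^{S_k}-1-S_k\big)\bar\rho\le h_k+\frac e2\|S_k\|^2 .
\end{equation}
To estimate $\|S_k\|$, write $\Phi(x_j)-\bar\varphi=Y_j+Z_j$, where
\[
Y_j=\Phi(x_j)-\int\Phi\,p_j,\qquad Z_j=\int\Phi\,(p_j-\bar\rho).
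\]
The $Y_j$ are martingale differences, hence orthogonal in expectation, and $\E\|Y_j\|^2\le1$. Pinsker's inequality gives $\|Z_j\|^2\le2h_j$. Therefore
\[
\E\|S_k\|^2\le\frac2{N^2}\sum_j\E\|Y_j\|^2+\frac2N\sum_j\E\|Z_j\|^2\le\frac2N+4\HN .
\]
With \eqref{ordered} and \eqref{onestep}, this yields $\E D_N(\varphi)\le(2+4e)\HN+(3+2e)/N$.
\end{proof}

\subsection{Control of Modulated Free Energy}\label{control}

We apply Proposition \ref{quadratic} twice: first to the singular part of $-g$, then to the commutator kernel.

\begin{lemma}[Coercivity]\label{coercive}
For each $a>0$ there is a constant $C_a$, depending only on $a$ and $M$, such that at $t=0$ and at a.e.\ $t\in[0,T]$,
\[
\HN\le2\big(\HN+a\,\E D_N(g)\big)+\frac{C_a}N .
\]
\end{lemma}

\begin{proof}
For $r>0$ write $g=g_r+k_r$, where
\[
g_r(x)=-\frac1{4\pi}\log(r^2+|x|^2),\qquad k_r(x)=\frac1{4\pi}\log\Big(1+\frac{r^2}{|x|^2}\Big)\ge0 .
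\]
Frullani's formula gives
\[
g_r(x)=g_r(0)+\frac1{4\pi}\int_0^\infty\big(e^{-\lambda|x|^2}-1\big)e^{-\lambda r^2}\frac{\mathrm d\lambda}\lambda .
\]
Gaussians are positive definite and $\mu_N-\bar\rho$ has mass zero, so $\iint g_r(x-y)\ud(\mu_N-\bar\rho)^{\otimes2}\ge0$. Removing the diagonal leaves $D_N(g_r)\ge-g_r(0)/N$.

Next, $k_1\in L^2(\R^2)$ and $\|k_r\|_{L^2}=r\|k_1\|_{L^2}$. Put $\kappa=r\sqrt M\,\|k_1\|_{L^2}$. Since $\bar\rho\le M$, the kernel $-k_r/\kappa$ satisfies \eqref{cond} with $m=0$. It is integrable under $\rho_N$, because $k_r\le|g|+C_r$ and $\E|g(x_i-x_j)|<\infty$ by Step 1 of Lemma \ref{evolution}. Hence
\[
\E D_N(g)\ge-13\kappa\Big(\HN+\frac1N\Big)-\frac{g_r(0)}N .
\]
It remains to choose $r$ so that $13a\kappa=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $L_t^2\,e^{L_t/6}\le Ce^{L_t/3}$, Corollary \ref{kernel} provides $\eta=\eta(\beta,\bar\rho_0,C_0)>0$ such that the kernel $\eta(1+t)\varphi_t$ satisfies \eqref{cond} with $m=L_t/6$. This kernel grows at most quadratically, so it is integrable under $\rho_N$. Proposition \ref{quadratic} gives
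\[
\E D_N(\varphi_t)\le\frac{13}{\eta(1+t)}\,y(t),\qquad y(t):=\HN(t)+\frac1N .
\]
Combine this with Lemma \ref{coercive} for $a=\beta/2$ and with Lemma \ref{evolution}. For a.e.\ $t$,
\[
y(t)\le2E_N(t)+\frac CN\le2E_N(0)+\frac CN+\frac{13}\eta\int_0^t\frac{y(r)}{1+r}\ud r .
\]
As $y\in L^\infty(0,T)$, Gr\"onwall's lemma gives
\[
y(t)\le(1+t)^{13/\eta}\Big(2E_N(0)+\frac CN\Big).
\]
This is \eqref{poly} for a.e.\ $t$. It extends to every $t$ because relative entropy is jointly lower semicontinuous under weak convergence. Estimate \eqref{stretched} follows from $\log(1+t)\le\frac1\varepsilon\log(1+t^\varepsilon)\le t^\varepsilon/\varepsilon$.

Finally, for Remark \ref{weights}, let $E^a_N=\HN+a\,\E D_N(g)$. At $t=0$, Lemma \ref{coercive} gives
\[
E_N\le\frac\beta{2a}E_N^a+\HN\le\Big(2+\frac\beta{2a}\Big)E_N^a+\frac{C_a}N .
\]
So \eqref{poly} and \eqref{stretched} hold with $E_N^a(0)$ in place of $E_N(0)$, with constants that also depend on $a$.
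\end{proof}

\end{document}
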